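\documentclass[12pt,reqno]{amsart}
\numberwithin{equation}{section}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\gG}{\mathfrak{g}}
\newcommand{\kK}{\mathfrak{k}}
\newcommand{\pP}{\mathfrak{p}}
\newcommand{\nN}{\mathfrak{n}}
\newcommand{\zZ}{\mathfrak{z}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\ii}{\sqrt{-1}\,}

\newtheorem{The}{Theorem}[section]
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Pro}[The]{Proposition}
\newtheorem{Cor}[The]{Corollary}
\newtheorem{Def}[The]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[The]{Remark}

\begin{document}

\title[Hitchin--Kobayashi correspondence for real Higgs pairs]{A direct proof of the
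Hitchin--Kobayashi correspondence for real Higgs pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Higgs pair, Klein surface, polystability, Hermite--Einstein--Higgs equation,
continuity method.}
\subjclass[2020]{14H60, 53C07}

\begin{abstract}
Biswas, Calvo and Garc\'{\i}a-Prada showed that a real twisted Higgs pair on a Klein surface is
polystable exactly when the Hermite--Einstein--Higgs equation has a solution preserved by the real
structure. We give a short proof of this theorem which treats stable and strictly polystable pairs
together. It rests on one observation: the solutions of the Uhlenbeck--Yau perturbed equation are
orthogonal to the infinitesimal automorphisms that polystability provides. No Jordan--H\"older
reduction is needed, and no earlier Hitchin--Kobayashi correspondence is used.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

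Higgs bundles, holomorphic triples and quadratic bundles are instances of a single notion. Fix a
compact connected Riemann surface $X$, a holomorphic line bundle $L$ on it, a connected reductive
complex affine algebraic group $G$, and a holomorphic representation $\rho:G\to\GL(\VV)$. An
\textbf{$L$-twisted Higgs pair} is then a holomorphic principal $G$-bundle $E$ together with a section
$\varphi\in H^0(X,E(\VV)\otimes L)$. By a theorem of Garc\'{\i}a-Prada, Gothen and Mundet i Riera
\cite{GGM}, the $\alpha$-polystable pairs are those for which the Hermite--Einstein--Higgs equation
\begin{equation}\label{eq:HEH}
\Lambda F_h+\mu_h(\varphi)\,=\,-\ii\alpha
\end{equation}
can be solved. The unknown $h$ is a reduction of $E$ to a maximal compact subgroup $K\subset G$, and
$\alpha$ is a central parameter.

Suppose now that $X$, $L$, $G$, $\VV$ and $E$ carry compatible real structures, under which
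$\varphi$ is invariant up to sign. Polystability of the resulting \textbf{real Higgs pair}
$(E,\varphi,\sigma_E)$ is tested only on the parabolic reductions whose adjoint bundle is real. Our
purpose is to give a simpler proof of the following theorem of Biswas, Calvo and Garc\'{\i}a-Prada
\cite[Theorems 1.1 and 4.1]{BCG}, on which their non-abelian Hodge correspondence for Klein surfaces
is built (see Theorem \ref{th:main}, and Remarks \ref{rem:levi} and \ref{rem:signs} for conventions).

\begin{The}\label{th:intro}
Equation \eqref{eq:HEH} has a solution preserved by $\sigma_E$ if and only if the real Higgs pair
$(E,\varphi,\sigma_E)$ is $\alpha$-polystable.
\end{The}

The existence proof in \cite{BCG} has two stages. The first, modelled on \cite{GGM}, studies the
semisimple and nilpotent infinitesimal automorphisms of a real pair, shows that polystability passes to
suitable Levi reductions, and reaches a stable pair by induction. The second, modelled on
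\cite{BGM,Mu}, shows that a stable pair is simple, proves a properness estimate for the integral of
the moment map, and minimizes that functional. For pseudo-real $G$-Higgs bundles there is an earlier
proof \cite{BGH}, which uses canonical filtrations of the adjoint bundle to reduce to the
correspondence without real structures.

We proceed as follows. Write \eqref{eq:HEH} as $\Phi(h)=0$. For a suitable real reduction $k$ and
every $\varepsilon\in(0,1]$, the perturbed equation
$$
\Phi(ke^{v})+\varepsilon v\,=\,0
$$
has a real solution $v_\varepsilon$. If these stay bounded as $\varepsilon\to0$, a subsequence
converges to a real solution of \eqref{eq:HEH}. If not, $v_\varepsilon/\sup|v_\varepsilon|$
subconverges to a section $u$ of $\ad(E)$ that defines a real parabolic reduction of non-positive
weight. At this point one usually needs stability. But polystability says that the weight is zero and
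that the reduction splits, and the splitting is given by a holomorphic section $\xi$ of $\ad(E)$ with
$\xi\varphi=0$. Pairing the perturbed equation with $\xi$, by means of an invariant form $B$, gives
\begin{equation}\label{eq:orthintro}
\int_X B(v_\varepsilon,\xi)\,=\,0\qquad\text{for every }\varepsilon .
\end{equation}
On the other hand $u$ and $\xi$ define the same weighted filtration, so $B(u,\xi)$ is a positive
constant. This is a contradiction.

Thus the first stage of \cite{BCG} is replaced by \eqref{eq:orthintro}, and neither simplicity nor an
energy functional appears. The analysis that remains is short enough on a curve to be given in full,
including the regularity of $u$. We quote only textbook facts: the basic structure of reductive groups,
Chern--Weil theory, the Sobolev and Rellich theorems, linear elliptic theory \cite{Au,GT}, and the
$L^p$ bounds for the Cauchy transform \cite[Chapter 4]{AIM}.

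The analytic framework is not new. The perturbed equation is due to Uhlenbeck and Yau \cite{UY}, and
the choice of $k$ is taken from L\"ubke and Teleman \cite{LT1}. The closest earlier work is their
memoir \cite{LT2}, which applies this continuity method to polystable principal pairs without real
structure; there the equation is set up on a reduced bundle, in directions transverse to the
stabilizer. That the continuity path inherits the symmetries of the data is used for equivariant vector
bundles in \cite{GKO}. The passage to the limit $u$ follows Simpson \cite[Section 5]{Si} and Mundet i
Riera \cite{Mu}. Identity \eqref{eq:orthintro} extends the usual normalization of the determinant along
the continuity path, and orthogonality to automorphisms also appears in the work of Bando and Mabuchi
on K\"ahler--Einstein metrics \cite{BM} and in the local theory of \cite{BS}. What we have not found
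elsewhere is its use, with an automorphism obtained from the limit $u$ itself, to bypass the reduction
to stable pairs.

Section \ref{sec:real} fixes notation for real structures and for reductions to $K$. Section
\ref{sec:pairs} contains the definitions and two integration by parts formulas. The theorem is proved
in Section \ref{sec:proof}.

\section{Real structures and metrics}\label{sec:real}

\subsection{Real structures on groups and bundles}

Let $\sigma_X$ be an anti-holomorphic involution of $X$, and $\omega$ a K\"ahler form with
$\sigma_X^*\omega=-\omega$ and $\int_X\omega=2\pi$. Functions are integrated against $\omega$, and
$\Lambda$ denotes division of $2$-forms by $\omega$. On functions we put
$\Delta=\ii\Lambda\dbar\partial=\frac12d^*d$.

Let $\sigma_G$ be an anti-holomorphic involutive automorphism of $G$, and $K$ a maximal compact subgroup
preserved by it. Denote the Lie algebras by $\gG$ and $\kK$. Fix a $G$-invariant symmetric bilinear
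form $B$ on $\gG$ whose restriction to $\ii\kK$ is a $d\sigma_G$-invariant Euclidean inner product.
Fix also an algebraic embedding $G\subset\GL(n,\CC)$ with $K\subset\U(n)$. It need not be related to
$\sigma_G$ or to $B$.

Let $c\in G$ be central, with $c^2=1$ and $\sigma_G(c)=c$. Then $c\in K$, because $K\cup cK$ is a compact
subgroup. A \textbf{real structure} on a holomorphic principal $G$-bundle $E$ is an anti-holomorphic map
$\sigma_E:E\to E$ over $\sigma_X$ such that
$$
\sigma_E(eg)=\sigma_E(e)\sigma_G(g),\qquad \sigma_E^2(e)=ec\qquad(e\in E,\ g\in G).
$$
It induces involutions of the group bundle $\Ad(E)$, of the Lie algebra bundle $\ad(E)$, and of their
spaces of sections. All of them are denoted by $\sigma$, and an object fixed by $\sigma$ is called
\textbf{real}. We regard $\Ad(E)$ and $\ad(E)$ as bundles of endomorphisms of $W=E(\CC^n)$.

\subsection{Reductions to the maximal compact subgroup}

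A \textbf{metric} $h$ on $E$ is a smooth reduction $E_h\subset E$ to $K$. Its Chern connection has
covariant derivative $d_h=\partial_h+\dbar$ and curvature $F_h$. The metric gives a Hermitian structure on
$W$, with adjoint $a\mapsto a^*$, and the Hermitian product $\langle a,b\rangle_h=B(a,b^*)$ on $\ad(E)$.
For $\ad(E)$-valued $(1,0)$-forms we put $\langle a,b\rangle_h=\ii\Lambda B(a\wedge b^*)$.

Let $\Ss_h$ be the space of smooth sections of $E_h(\ii\kK)$, that is, of Hermitian sections of
$\ad(E)$. For $u\in\Ss_h$ the operator $\ad u$ is self-adjoint, $*$ exchanges its positive and negative
eigenspaces, and $(\partial_hu)^*=\dbar u$. For $\theta\in\Omega^{1,0}(\ad(E))$, the Leibniz rule gives
\begin{equation}\label{eq:leibniz}
B(\ii\Lambda\dbar\theta,u)\,=\,\ii\Lambda\dbar B(\theta,u)+\langle\theta,\partial_hu\rangle_h .
\end{equation}
The first term on the right has integral zero. Since $X$ is a curve, adding $\theta$ to a connection
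compatible with the holomorphic structure adds $\dbar\theta$ to its curvature.

By the Cartan decomposition, every metric has the form $he^v:=e^{-v/2}E_h$ for a unique $v\in\Ss_h$. On
associated vector bundles $\langle\cdot,\cdot\rangle_{he^v}=\langle e^v\cdot,\cdot\rangle_h$. In particular
$v\in\Ss_{he^v}$, and $\Ad(e^{v/2})$ maps $\Ss_{he^v}$ onto $\Ss_h$. Put
$$
f_t(x)\,=\,\int_0^te^{-rx}\,dr ,
$$
which is positive for $t>0$. The change of metric formula for the curvature and the formula for the derivative of the
exponential read
\begin{equation}\label{eq:curv}
F_{he^{tv}}=F_h+\dbar\big(e^{-tv}\partial_he^{tv}\big),\qquad
e^{-tv}\partial_he^{tv}=f_t(\ad v)\,\partial_hv .
\end{equation}

As $c\in K$, the rule $E_{\sigma h}=\sigma_E(E_h)$ defines an involution on metrics, and
$\sigma(he^v)=(\sigma h)e^{\sigma v}$. The real metrics are the $\sigma_E$-compatible reductions of
\cite{BCG}. They always exist. Indeed, take any $h$ and write $\sigma h=he^v$. Then
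$(\sigma h)e^{\sigma v}=h=(\sigma h)e^{-v}$, so $\sigma v=-v$, and the midpoint $he^{v/2}$ is real.

\section{Real Higgs pairs, polystability and the equation}\label{sec:pairs}

\subsection{Real Higgs pairs}

Let $\sigma_\VV$ be an anti-linear involution of $\VV$ with
$\sigma_\VV\circ\rho(g)=\rho(\sigma_G(g))\circ\sigma_\VV$ for all $g$, and assume $\rho(c)=1$. Let
$\sigma_L$ be an anti-holomorphic, fiberwise anti-linear involution of $L$ over $\sigma_X$. Fix a
$K$-invariant Hermitian product on $\VV$ and a Hermitian metric on $L$ whose norms are preserved by these
involutions. A real structure on $E$ then induces an anti-linear involution $\sigma$ on the sections of
$E(\VV)\otimes L$.

A \textbf{real Higgs pair} $(E,\varphi,\sigma_E)$ is an $L$-twisted Higgs pair with a real structure on
$E$ such that $\sigma\varphi=\pm\varphi$. The sign will play no role. The action of $a\in\ad(E)$ on
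$\varphi$ through $d\rho$ is written $a\varphi$. Throughout, $\alpha$ is an element of $\ii\zZ(\kK)$ fixed by
$d\sigma_G$, where $\zZ(\kK)$ is the center of $\kK$.

\subsection{Polystability}

For $s\in\ii\kK$, let $P_s$ be the parabolic subgroup of all $g\in G$ such that $e^{ts}ge^{-ts}$ stays bounded as
$t\to+\infty$. Its Levi subgroup $L_s=P_s\cap P_s^*$ is the centralizer of $s$. The Lie algebra $\pP_s$
of $P_s$ and its nilpotent radical $\nN_s$ are the sums of the eigenspaces of $\ad s$ with eigenvalue $\leq0$ and
$<0$, respectively. We use the standard facts
$$
G=KP_s,\qquad K\cap P_s\subset L_s,\qquad \Ad(P_s)s\subset s+\nN_s,\qquad B(\nN_s,\pP_s)=0 .
$$
By the last two, $\chi_s=B(\cdot,s)$ is a $P_s$-invariant linear form on $\pP_s$. The \textbf{weight} of a
holomorphic reduction $E_{P_s}\subset E$ to $P_s$ is
$$
\delta(E_{P_s},s)\,=\,\frac{\sqrt{-1}}{2\pi}\int_X\chi_s(F_A)\,-\,B(s,\alpha),
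$$
where $A$ is any connection on $E_{P_s}$. The first term is the degree of the reduction in its
Chern--Weil form \cite[Section 2.6]{GGM}.

Let $\VV_s\subset\VV$ be the sum of the eigenspaces of $d\rho(s)$ with eigenvalue $\leq0$, and let $\VV_s^0$
be the kernel of $d\rho(s)$. We call $(E_{P_s},s)$ a \textbf{test reduction} if $\varphi$ is a section of
$E_{P_s}(\VV_s)\otimes L$. A \textbf{splitting} of it is a holomorphic reduction $E_{L_s}\subset E_{P_s}$ to
$L_s$ such that $\varphi$ is a section of $E_{L_s}(\VV^0_s)\otimes L$. A test reduction, or a splitting, is
\textbf{real} if $\sigma$ preserves the subbundle $\Ad(E_{P_s})$, respectively $\Ad(E_{L_s})$, of $\Ad(E)$.

\begin{Def}\label{def:poly}
A real Higgs pair is \textbf{$\alpha$-polystable} if every real test reduction has weight $\geq0$, and
those of weight zero have a real splitting. Omitting the word ``real'' gives the definition of
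$\alpha$-polystability for the underlying pair $(E,\varphi)$.
\end{Def}

\begin{Rem}\label{rem:levi}
In \cite[Section 3.2]{BCG} the condition on the splitting is printed as $\sigma_E(E_{L_s})=E_{L_s}$,
while the condition derived from the equation in \cite[Section 4.4]{BCG} is the one above. Our existence proof
uses no reality condition on the splitting, so it covers both versions.

For the converse, the printed condition must be restricted to the reductions with
$\sigma_E(E_{P_s})=E_{P_s}$, and we prove it for these. No other real test reduction can satisfy it. Indeed,
if $e$ and $\sigma_E(e)$ both lie in $E_{P_s}$, the invariance of $\Ad(E_{P_s})$ gives $\sigma_G(P_s)=P_s$; so if
$E_{L_s}$ is $\sigma_E$-invariant, then so is $E_{P_s}=E_{L_s}P_s$. Real test reductions of weight zero with
$\sigma_G(P_s)\neq P_s$ already occur for the trivial real $\GL(2,\CC)$-bundle with $\varphi=0$ and $\alpha=0$:
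translate a constant real Borel reduction on the right by a generic element of $\U(2)$.
\end{Rem}

Given a metric $h$, the \textbf{Hermitian section} of $(E_{P_s},s)$ is the element $u\in\Ss_h$ defined by
$u=[e,s]$ for $e\in E_h\cap E_{P_s}$. It is well defined because $G=KP_s$ and $K\cap P_s\subset L_s$. On
$\ad(E_{P_s})$ we have $\chi_s=B(\cdot,u)$, and $E_{P_s}(\VV_s)$ is the sum of the eigenspaces of $u$ with
eigenvalue $\leq 0$. For any Hermitian $u$, write $\nN_u\subset\ad(E)$ for the pointwise sum of the negative
eigenspaces of $\ad u$.

\begin{Lem}\label{lem:CW}
A section $u\in\Ss_h$ is the Hermitian section of a holomorphic reduction $(E_{P_s},s)$ if and only if it is
everywhere $K$-conjugate to $s$ and $\dbar u$ takes values in $\nN_u$. In that case $\partial_hu$ takes values in
the sum of the positive eigenspaces of $\ad u$, and
\begin{equation}\label{eq:CW}
2\pi\,\delta(E_{P_s},s)\,=\,\int_X\Big(B(\ii\Lambda F_h-\alpha,u)
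+\big\langle(\ad u)^{-1}\partial_hu,\partial_hu\big\rangle_h\Big).
\end{equation}
\end{Lem}

\begin{proof}
The sections everywhere $K$-conjugate to $s$ correspond to the smooth reductions to $P_s$, through
$E_{P_s}=\{e\in E_h\mid u=[e,s]\}\cdot P_s$. In a local frame of $E_h\cap E_{P_s}$, a connection on $E$ with
connection form $A$ satisfies $d_Au=[A,s]$. This lies in $\nN_s$ exactly when $A$ lies in $\pP_s$. Hence a
connection is induced from $E_{P_s}$ if and only if $d_Au\in\nN_u$. Taking $(0,1)$-parts for the Chern
connection, $E_{P_s}$ is holomorphic if and only if $\dbar u\in\nN_u$. The assertion on $\partial_hu$ follows by
taking adjoints.

Let $A$ be the Chern connection plus $\theta=(\ad u)^{-1}\partial_hu$. Then
$d_Au=d_hu+[\theta,u]=\dbar u\in\nN_u$, so $A$ is induced from $E_{P_s}$. Therefore
$\chi_s(F_A)=B(F_h+\dbar\theta,u)$, and \eqref{eq:leibniz} gives \eqref{eq:CW}.
\end{proof}

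\subsection{The Hermite--Einstein--Higgs equation}

The moment map term in \eqref{eq:HEH} is the section $\mu_h(\varphi)$ of $E_h(\kK)$ determined by
\begin{equation}\label{eq:mu}
B(\ii\mu_h(\varphi),a)\,=\,\tfrac12\langle a\varphi,\varphi\rangle_h\qquad\text{for all }a\in\ad(E).
\end{equation}
Thus \eqref{eq:HEH} is the vanishing of
$$
\Phi(h)\,:=\,\ii\Lambda F_h+\ii\mu_h(\varphi)-\alpha\ \in\ \Ss_h .
$$
This operator respects the real structure:
\begin{equation}\label{eq:equiv}
\Phi(\sigma h)\,=\,\sigma\Phi(h).
\end{equation}
Indeed, $\sigma_E$ carries the Chern connection of $h$ to that of $\sigma h$, and the sign in
$\sigma_X^*\omega=-\omega$ cancels the one from conjugating $\sqrt{-1}$. For the second term, $\sigma$
conjugates both sides of \eqref{eq:mu}, and $\mu_h(-\varphi)=\mu_h(\varphi)$. Finally, $\alpha$ is real.

\begin{Rem}\label{rem:signs}
In \cite{BCG} the inner product and the parameter are specified on $\kK$, the latter being anti-invariant
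under $d\sigma_G$. We have moved both to $\ii\kK$, so that the two sides of \eqref{eq:HEH} lie in $E_h(\kK)$ and
the weights are real numbers. The signs are the usual ones: for $G=\GL(n,\CC)$, $\VV=\CC^n$ and the trace form,
\eqref{eq:HEH} is the vortex equation $\ii\Lambda F_h+\frac12\varphi\otimes\varphi^*=\alpha$. If the volume is not
normalized, the term $B(s,\alpha)$ in the weight has to be multiplied by $\frac1{2\pi}\int_X\omega$, and the proof
is the same.
\end{Rem}

The following formula is the source of our estimates. Norms and products in it refer to a fixed metric $k$.

\begin{Lem}\label{lem:ray}
For $u\in\Ss_k$ and $t\geq0$,
\begin{equation}\label{eq:ray}
B\big(\Phi(ke^{tu}),u\big)\,=\,\tfrac t2\,\Delta|u|^2+w_t(u),
\end{equation}
where
$$
w_t(u)=B(\ii\Lambda F_k-\alpha,u)+\big\langle f_t(\ad u)\partial_ku,\partial_ku\big\rangle
+\tfrac12\langle e^{tu}u\varphi,\varphi\rangle .
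$$
At each point of $X$, $w_t(u)$ is non-decreasing in $t$, and $w_0(u)=B(\Phi(k),u)$.
\end{Lem}

\begin{proof}
For $\theta=f_t(\ad u)\partial_ku$, the invariance of $B$ gives
$B(\theta,u)=tB(\partial_ku,u)=\frac t2\partial|u|^2$. Now combine \eqref{eq:leibniz}, \eqref{eq:curv} and
\eqref{eq:mu}. The monotonicity holds because $f_t(x)$ and $xe^{tx}$ are non-decreasing in $t$ for every real $x$.
\end{proof}

\section{The correspondence for real Higgs pairs}\label{sec:proof}

We now prove Theorem \ref{th:intro}, in the following form.

\begin{The}[Hitchin--Kobayashi correspondence]\label{th:main}
For a real Higgs pair $(E,\varphi,\sigma_E)$, the following are equivalent.
\begin{enumerate}
\item It is $\alpha$-polystable.
\item Every real test reduction has weight $\geq0$, and those of weight zero have a splitting, real or not.
\item There is a real metric $h$ with $\Phi(h)=0$.
\end{enumerate}
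\end{The}

Clearly (1) implies (2). We show that (2) implies (3) in Section \ref{ss:exist}, and that (3) implies (1) in
Section \ref{ss:converse}. Sections \ref{ss:perturbed} and \ref{ss:limit} apply to every real Higgs pair.

\subsection{The perturbed equation}\label{ss:perturbed}

Take a real metric $h_1$ and put $k=h_1e^{\Phi(h_1)}$. This metric is real by \eqref{eq:equiv}. For
$0\leq\varepsilon\leq1$ consider the equation
\begin{equation}\label{eq:pert}
\Phi(ke^v)+\varepsilon v\,=\,0,\qquad v\in\Ss_k .
\end{equation}
For $\varepsilon=1$ it has the real solution $v=-\Phi(h_1)$. Norms refer to $k$ unless indicated otherwise.

\begin{Lem}\label{lem:apriori}
There is a constant $C$, independent of $\varepsilon$, such that every solution of \eqref{eq:pert} satisfies
$$
\varepsilon\sup|v|\leq C,\qquad \sup|v|^2\leq\frac1{2\pi}\int_X|v|^2+C\sup|v| .
$$
\end{Lem}

\begin{proof}
Pair \eqref{eq:pert} with $v$ and apply Lemma \ref{lem:ray}. Since $w_1(v)\geq w_0(v)$,
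$$
\tfrac12\Delta|v|^2+\varepsilon|v|^2\,\leq\,|\Phi(k)|\,|v| .
$$
At a maximum of $|v|$ this gives the first inequality. For the second, apply to $\psi=|v|^2$ Green's formula
$\psi(x)=\frac1{2\pi}\int_X\psi+\int_X\Gamma(x,\cdot)\Delta\psi$, where the kernel $\Gamma$ can be taken
non-negative with $\int_X\Gamma(x,\cdot)$ bounded \cite[Theorem 4.13]{Au}.
\end{proof}

The next lemma is proved by a standard rescaling argument; compare \cite{Do,Kl}.

\begin{Lem}\label{lem:compact}
Let $v_j$ solve \eqref{eq:pert} with parameters $\varepsilon_j\to\varepsilon\in[0,1]$. If $\sup|v_j|$ is bounded,
then a subsequence converges uniformly to a smooth solution with parameter $\varepsilon$.
\end{Lem}

\begin{proof}
In a local coordinate $z$ and a holomorphic frame of $W$, let $H_j$ be the positive Hermitian matrix of
$ke^{v_j}$. The curvature is $\dbar(H_j^{-1}\partial H_j)$, so \eqref{eq:pert} takes the form
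\begin{equation}\label{eq:local}
\partial_z\partial_{\bar z}H_j\,=\,(\partial_zH_j)^*H_j^{-1}\,\partial_zH_j+R(z,H_j,\varepsilon_j)
\end{equation}
with $R$ smooth. By hypothesis $H_j$, $H_j^{-1}$ and the last term are locally bounded, uniformly in $j$.

Let $M_j=\max|d_ke^{v_j}|$, attained at $x_j$. Suppose that, along a subsequence, $M_j\to\infty$ and $x_j\to x$.
In a chart around $x$, put $\widetilde H_j(z)=H_j(x_j+z/M_j)$. On discs exhausting $\CC$, the matrices
$\widetilde H_j^{\pm1}$ and $d\widetilde H_j$ are uniformly bounded, and $|d\widetilde H_j(0)|$ is bounded away from
zero. The $\widetilde H_j$ satisfy \eqref{eq:local} with the last term divided by $M_j^2$, so their Laplacians are
bounded. By the interior $L^p$ estimate they are bounded in $W^{2,p}_{\rm loc}$ for all finite $p$. Hence a
subsequence converges in $C^1_{\rm loc}$ to a bounded, non-constant, positive definite $H$ on $\CC$ with
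$$
\partial_z\partial_{\bar z}H=(\partial_zH)^*H^{-1}\,\partial_zH .
$$
The trace of $H$ is then a bounded subharmonic function on $\CC$, and so is constant. Taking the trace of the
equation gives $\partial_zH=0$. As $H$ is Hermitian it is constant, a contradiction.

So $M_j$ is bounded. By \eqref{eq:local}, the $H_j$ are bounded in $W^{2,p}_{\rm loc}$, and a subsequence of $v_j$
converges in $C^1$, and weakly in $W^{2,p}$, to a solution. This solution is smooth by Schauder theory applied to
\eqref{eq:local}.
\end{proof}

\begin{Pro}\label{pro:pert}
Equation \eqref{eq:pert} has a real solution for every $\varepsilon\in(0,1]$.
\end{Pro}

\begin{proof}
The set of such $\varepsilon$ contains $1$, and it is closed in $(0,1]$ by Lemmas \ref{lem:apriori} and
\ref{lem:compact}. To see that it is open, let $v$ be a real solution with parameter $\varepsilon_0>0$, and put
$h=ke^v$. For $h$-Hermitian $\eta$ write $he^\eta=ke^{v(\eta)}$, so that $e^{v(\eta)}=e^ve^\eta$. Then
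$$
N(\varepsilon,\eta)\,=\,\Ad(e^{\eta/2})\big(\Phi(he^\eta)+\varepsilon v(\eta)\big)
$$
is a smooth map taking $h$-Hermitian sections of class $C^{2,1/2}$ to those of class $C^{0,1/2}$. The bracket
vanishes at $(\varepsilon_0,0)$, so the derivative of $N$ in $\eta$ at that point is
$$
D\eta\,=\,\ii\Lambda\dbar\partial_h\eta+m(\eta)+\varepsilon_0f_1(\ad v)^{-1}\eta ,
$$
where $B(m(\eta),a)=\frac12\langle\eta a\varphi,\varphi\rangle_h$. By \eqref{eq:leibniz},
$$
\int_XB(D\eta,\eta)=\int_X\Big(|\partial_h\eta|_h^2+\tfrac12|\eta\varphi|_h^2
+\varepsilon_0\big\langle f_1(\ad v)^{-1}\eta,\eta\big\rangle_h\Big).
$$
Since $v\in\Ss_h$ and $f_1>0$, this is positive for $\eta\neq0$. Hence $D$ is injective. It differs from
$\frac12d_h^*d_h$ by a term of order zero, so it has index zero and is invertible.

By the implicit function theorem, for $\varepsilon$ near $\varepsilon_0$ there is a unique small solution $\eta$ of
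$N(\varepsilon,\eta)=0$, and it tends to $0$ as $\varepsilon\to\varepsilon_0$. It is smooth by \eqref{eq:local}. By
\eqref{eq:equiv}, $\sigma\eta$ is also a small solution. Therefore $\eta$, and with it $v(\eta)$, is real.
\end{proof}

\subsection{Unbounded solutions give a parabolic reduction}\label{ss:limit}

\begin{Pro}\label{pro:limit}
Let $v_j$ be real solutions of \eqref{eq:pert}, with parameters $\varepsilon_j$, such that
$\ell_j=\sup|v_j|\to\infty$. Then a subsequence of $u_j=v_j/\ell_j$ converges in $L^2$ to the Hermitian section,
with respect to $k$, of a real test reduction $(E_{P_s},s)$ with $s\neq0$ and $\delta(E_{P_s},s)\leq0$.
\end{Pro}

We first need a regularity statement. It amounts to the case of curves in the theorem of Uhlenbeck and Yau on
weakly holomorphic subbundles \cite{UY,Po}. We prove it directly, with the integral equation familiar from the
similarity principle \cite{Ve}.

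\begin{Lem}\label{lem:reg}
Let $u$ be a bounded $W^{1,2}$ section of $E_k(\ii\kK)$ with $\dbar u\in\nN_u$ almost everywhere. Then $u$ agrees
almost everywhere with the Hermitian section of a holomorphic reduction $(E_{P_s},s)$.
\end{Lem}

\begin{proof}
Both $\dbar u$ and its adjoint lie in the image of $\ad u$, so $d_ku$ is tangent to the $K$-orbit of $u$. Hence
$q(u)$ is constant for every $K$-invariant polynomial $q$ on $\ii\kK$. These polynomials separate the orbits, so $u$ is
almost everywhere $K$-conjugate to a single element $s$. By Lemma \ref{lem:CW}, it remains to prove that $u$ is smooth.

Let $\lambda$ be an eigenvalue of $s$ on $\CC^n$. Let $\Pi$ be the orthogonal projection of $W$ onto the sum of
the eigenspaces of $u$ with eigenvalue $\leq\lambda$, and let $r$ be its rank. As $u$ is a constant linear
combination of these projections, it suffices to show that $\Pi$ is smooth. Now $\Pi$ is a fixed polynomial in $u$, so
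it is a bounded $W^{1,2}$ section. Its image is preserved by $u$ and by $\dbar u\in\nN_u$, and hence by $\dbar\Pi$.
Therefore $\dbar\Pi=(\dbar\Pi)\Pi+\Pi\,\dbar\Pi$ takes values in that image.

Take a holomorphic frame of $W$ over a small coordinate disc around any given point, and rescale the disc to the unit
disc. The matrix $a=\partial_{\bar z}\Pi$ satisfies $\Pi a=a$. By conformal invariance, $\|a\|_{L^2}$ is as small as
we wish. The Cauchy transform $T$ of the disc is a right inverse of $\partial_{\bar z}$, and it is bounded from
$L^{4/3}$ to $W^{1,4/3}\subset L^4$. By H\"older's inequality, $g\mapsto T(ag)$ has small norm on $L^4$. So there is a
matrix function $g$ with
$$
g+T(ag)=I ,
$$
and $\|g-I\|_{L^4}$ is small. In particular $g$ is invertible on a set of positive measure. Moreover $g\in W^{1,4/3}$
and $\partial_{\bar z}g=-ag$, whence
$$
\partial_{\bar z}(\Pi g)=ag-\Pi ag=0 .
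$$
Thus $\Pi g$ is a holomorphic matrix. Its rank is at most $r$ everywhere and equals $r$ somewhere, so it equals $r$
off a discrete set. Its image defines a meromorphic map from the disc to a Grassmannian, and this map extends
holomorphically because the disc has dimension one. The resulting holomorphic subbundle of rank $r$ is almost
everywhere contained in, and so equal to, the image of $\Pi$. Hence $\Pi$ is smooth.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:limit}]
By Lemma \ref{lem:ray} and \eqref{eq:pert}, for $0\leq t\leq\ell_j$ we have
\begin{equation}\label{eq:wneg}
\int_Xw_t(u_j)\,\leq\,\int_Xw_{\ell_j}(u_j)\,=\,-\varepsilon_j\ell_j\int_X|u_j|^2\,\leq\,0 .
\end{equation}
Take $t=1$. Since $|u_j|\leq1$, the first and third terms of $w_1(u_j)$ are uniformly bounded, and $f_1(\ad u_j)$ is
bounded below by a positive constant. So $\partial_ku_j$ and its adjoint $\dbar u_j$ are bounded in $L^2$. After passing to
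a subsequence, $u_j\to u$ weakly in $W^{1,2}$, strongly in $L^2$, and almost everywhere. The limit is bounded and real.
It is non-zero, because Lemma \ref{lem:apriori} gives $1\leq\frac1{2\pi}\int_X|u_j|^2+C/\ell_j$.

Fix $t$. The endomorphisms $f_t(\ad u_j)^{1/2}$ are uniformly bounded and converge almost everywhere, so
$f_t(\ad u_j)^{1/2}\partial_ku_j$ converges weakly in $L^2$ to $f_t(\ad u)^{1/2}\partial_ku$. The $L^2$ norm is weakly
lower semicontinuous, and dominated convergence applies to the other two terms of $w_t$. Hence \eqref{eq:wneg} gives
$\int_Xw_t(u)\leq0$.

Now let $t\to\infty$. By monotone convergence, $w_\infty(u)=\lim_t w_t(u)$ is finite almost everywhere and
$\int_Xw_\infty(u)\leq0$. We have
$$
\lim_{t\to\infty}f_t(x)=\begin{cases}1/x&\text{if }x>0,\\ +\infty&\text{if }x\leq0,\end{cases}
\qquad
\lim_{t\to\infty}xe^{tx}=\begin{cases}+\infty&\text{if }x>0,\\ 0&\text{if }x\leq0.\end{cases}
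$$
Therefore, almost everywhere:
\begin{itemize}
\item $\partial_ku$ lies in the sum of the positive eigenspaces of $\ad u$, that is, $\dbar u\in\nN_u$;
\item $\varphi$ lies in the sum of the eigenspaces of $u$ with eigenvalue $\leq0$;
\item $w_\infty(u)$ equals the integrand in \eqref{eq:CW}, with $h=k$.
\end{itemize}
By the first property and Lemma \ref{lem:reg}, $u$ is the Hermitian section of a holomorphic reduction $(E_{P_s},s)$,
and $s\neq0$ because $u\neq0$. By the second this is a test reduction, and by the third its weight is $\leq0$.
Finally, $\Ad(E_{P_s})$ consists of the $g\in\Ad(E)$ for which $e^{tu}ge^{-tu}$ stays bounded as $t\to+\infty$. It is
preserved by $\sigma$ because $\sigma u=u$.
\end{proof}

\subsection{Polystable pairs admit a solution}\label{ss:exist}

\begin{Lem}[Orthogonality]\label{lem:orth}
Let $E_{L_s}$ be a splitting of a test reduction $(E_{P_s},s)$ of weight zero. Let $\xi$ be the holomorphic section of
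$\ad(E)$ given by $\xi=[e,s]$ for $e\in E_{L_s}$. Then every solution $v$ of \eqref{eq:pert} with $\varepsilon>0$
satisfies $\int_XB(v,\xi)=0$.
\end{Lem}

\begin{proof}
Put $h=ke^v$. As $\xi\varphi=0$, \eqref{eq:mu} gives $B(\mu_h(\varphi),\xi)=0$. Choose a connection $A$ on $E_{L_s}$
compatible with its holomorphic structure. The Chern connection of $h$ is $A+\theta$ for a $(1,0)$-form $\theta$.
Since $\xi$ is holomorphic,
$$
B(F_h,\xi)=B(F_A+\dbar\theta,\xi)=\chi_s(F_A)+d\,B(\theta,\xi).
$$
Consequently
\[
-\varepsilon\int_XB(v,\xi)\,=\,\int_XB(\Phi(h),\xi)\,=\,2\pi\,\delta(E_{P_s},s)\,=\,0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof that {\rm(2)} implies {\rm(3)} in Theorem \ref{th:main}]
By Proposition \ref{pro:pert} there are real solutions $v_j$ of \eqref{eq:pert} with parameters $1/j$. Suppose that
$\ell_j=\sup|v_j|\to\infty$. By Proposition \ref{pro:limit}, a subsequence of $v_j/\ell_j$ converges in $L^2$ to the
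Hermitian section $u$ of a real test reduction $(E_{P_s},s)$ with $s\neq0$ and weight $\leq0$. By (2), the weight is
zero and there is a splitting. Let $\xi$ be the section attached to it in Lemma \ref{lem:orth}. It lies in
$\ad(E_{P_s})$, so $B(u,\xi)=\chi_s(\xi)=B(s,s)$. Along the subsequence we obtain
$$
0\,=\,\frac1{\ell_j}\int_XB(v_j,\xi)\ \longrightarrow\ \int_XB(u,\xi)\,=\,2\pi B(s,s)\,>\,0 ,
$$
which is absurd.

Hence $\sup|v_j|$ is bounded along a subsequence. By Lemma \ref{lem:compact}, a further subsequence converges uniformly
to a smooth $v$ with $\Phi(ke^v)=0$. Both $k$ and $v$ are real, and so is $ke^v$.
\end{proof}

\subsection{Pairs admitting a solution are polystable}\label{ss:converse}

The usual Chern--Weil argument gives the following proposition. It shows that (3) implies (1), and so completes the
proof of Theorem \ref{th:main}.

\begin{Pro}\label{pro:converse}
Let $h$ be a real metric with $\Phi(h)=0$. Then every test reduction $(E_{P_s},s)$ has weight $\geq0$. If the weight is
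zero, there is a splitting $E_{L_s}$ which is real whenever the test reduction is real, and which satisfies
$\sigma_E(E_{L_s})=E_{L_s}$ whenever $\sigma_E(E_{P_s})=E_{P_s}$.
\end{Pro}

\begin{proof}
Let $u\in\Ss_h$ be the Hermitian section of the reduction. Substituting $\Phi(h)=0$ and \eqref{eq:mu} in
\eqref{eq:CW} gives
$$
2\pi\,\delta(E_{P_s},s)=\int_X\big\langle(\ad u)^{-1}\partial_hu,\partial_hu\big\rangle_h
+\frac12\int_X\langle-u\varphi,\varphi\rangle_h .
$$
Both integrands are non-negative, because $\partial_hu$ involves only positive eigenvalues of $\ad u$, and $\varphi$
only non-positive eigenvalues of $u$. If the weight is zero, then $\partial_hu=0$ and $u\varphi=0$. Taking adjoints,
$\dbar u=0$. Hence
$$
E_{L_s}\,=\,\{e\in E\mid u=[e,s]\}\,=\,(E_h\cap E_{P_s})\cdot L_s
$$
is a holomorphic reduction, and it is a splitting.

We have $\Ad(E_{L_s})=\Ad(E_{P_s})\cap\Ad(E_{P_s})^*$, and $\sigma$ commutes with $*$ because $h$ is real. So the
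splitting is real if the test reduction is. If $\sigma_E(E_{P_s})=E_{P_s}$, then $\sigma_G$ preserves $P_s$, and hence
also $L_s=P_s\cap P_s^*$. Since $\sigma_E$ then preserves $E_h\cap E_{P_s}$, it preserves $E_{L_s}$.
\end{proof}

We also recover \cite[Corollary 4.2]{BCG}, without appealing to the correspondence of \cite{GGM}.

\begin{Cor}
The $\alpha$-polystability of $(E,\varphi,\sigma_E)$ is equivalent to that of $(E,\varphi)$.
\end{Cor}

\begin{proof}
The $\alpha$-polystability of $(E,\varphi)$ implies condition (2) of Theorem \ref{th:main}, and it follows from
condition (3) by Proposition \ref{pro:converse}.
\end{proof}

\begin{thebibliography}{GGM}

\bibitem[AIM]{AIM} K. Astala, T. Iwaniec and G. Martin, \emph{Elliptic partial differential equations and
quasiconformal mappings in the plane}, Princeton University Press, 2009.

\bibitem[Au]{Au} T. Aubin, \emph{Some nonlinear problems in Riemannian geometry}, Springer, 1998.

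\bibitem[BM]{BM} S. Bando and T. Mabuchi, Uniqueness of Einstein K\"ahler metrics modulo connected group actions,
\emph{Adv. Stud. Pure Math.} \textbf{10} (1987), 11--40.

\bibitem[BCG]{BCG} I. Biswas, L. \'A. Calvo and O. Garc\'{\i}a-Prada, Real Higgs pairs and non-abelian Hodge
correspondence on a Klein surface, arXiv:1904.10878, version dated 30 September 2020.

\bibitem[BGH]{BGH} I. Biswas, O. Garc\'{\i}a-Prada and J. Hurtubise, Pseudo-real principal Higgs bundles on compact
K\"ahler manifolds, \emph{Ann. Inst. Fourier} \textbf{64} (2014), 2527--2562.

\bibitem[BGM]{BGM} S. B. Bradlow, O. Garc\'{\i}a-Prada and I. Mundet i Riera, Relative Hitchin--Kobayashi
correspondences for principal pairs, \emph{Q. J. Math.} \textbf{54} (2003), 171--208.

\bibitem[BS]{BS} N. Buchdahl and G. Schumacher, Polystability and the Hitchin--Kobayashi correspondence,
arXiv:2002.03548.

\bibitem[Do]{Do} S. K. Donaldson, Anti self-dual Yang--Mills connections over complex algebraic surfaces and stable
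vector bundles, \emph{Proc. London Math. Soc.} \textbf{50} (1985), 1--26.

\bibitem[GGM]{GGM} O. Garc\'{\i}a-Prada, P. B. Gothen and I. Mundet i Riera, The Hitchin--Kobayashi correspondence,
Higgs pairs and surface group representations, arXiv:0909.4487.

\bibitem[GT]{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic partial differential equations of second order},
second edition, Springer, 1983.

\bibitem[GKO]{GKO} L. H. S. Gomes, H. Kasuya and T. Ono, Kobayashi--Hitchin correspondence on equivariant and basic
bundles, arXiv:2611.18283.

\bibitem[Kl]{Kl} N. Klemyatin, Limiting properties of Hermitian--Einstein metrics under variation of the K\"ahler
class, arXiv:2611.03025.

\bibitem[LT1]{LT1} M. L\"ubke and A. Teleman, \emph{The Kobayashi--Hitchin correspondence}, World Scientific, 1995.

\bibitem[LT2]{LT2} M. L\"ubke and A. Teleman, The universal Kobayashi--Hitchin correspondence on Hermitian manifolds,
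\emph{Mem. Amer. Math. Soc.} \textbf{183} (2006), no.~863.

\bibitem[Mu]{Mu} I. Mundet i Riera, A Hitchin--Kobayashi correspondence for K\"ahler fibrations, \emph{J. Reine
Angew. Math.} \textbf{528} (2000), 41--80.

\bibitem[Po]{Po} D. Popovici, A simple proof of a theorem by Uhlenbeck and Yau, \emph{Math. Z.} \textbf{250} (2005),
855--872.

\bibitem[Si]{Si} C. T. Simpson, Constructing variations of Hodge structure using Yang--Mills theory and applications
to uniformization, \emph{J. Amer. Math. Soc.} \textbf{1} (1988), 867--918.

\bibitem[UY]{UY} K. Uhlenbeck and S.-T. Yau, On the existence of Hermitian--Yang--Mills connections in stable vector
bundles, \emph{Comm. Pure Appl. Math.} \textbf{39} (1986), S257--S293.

\bibitem[Ve]{Ve} I. N. Vekua, \emph{Generalized analytic functions}, Pergamon Press, 1962.

\end{thebibliography}

\end{document}
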